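# Rationality and exponential growth of Novikov incidence coefficients: a proof with cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Pajitnov proved that, for a $C^0$ generic gradient of a Morse map $M\to S^1$, the Novikov incidence coefficients come from a noncommutative localization of $\mathbf Z\pi_1M$. He also obtained rationality and exponential growth theorems for Morse forms, and an exponential bound on the total number of trajectories. We give a short self-contained proof of all these theorems. A regular level is identified with a union of faces of a cube. The required perturbation of the gradient is then given by a formula, one coordinate at a time.

## Introduction

### A. Morse–Novikov theory

The boundary operator of the Morse complex counts gradient trajectories between critical points of adjacent indices. Novikov [7] extended this count to Morse maps $M\to S^1$ and to closed 1-forms. There may then be infinitely many trajectories, and the incidence coefficients become power series. Novikov conjectured that their coefficients generically grow at most exponentially. Arnold's version of the conjecture [1] concerns the count without signs.

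Pajitnov showed in [9] that, for a $C^0$ generic gradient of a Morse map, these series are rational functions. In [10] he treated the universal covering, Morse forms and the count without signs, using the ranging systems of [9]. He later reorganized the theory [11, 12] around *cellular gradients*, whose return map to a regular level $V$ respects a handle filtration of $V$. The hard point is the $C^0$ density of such gradients. In [9] and [11] it rests on an existence theorem for "quick flows" on $V$, which is proved by induction on the dimension and takes a chapter of [11].

We replace handles by cubes, and quick flows by the explicit vector field (1.2) below. One compactness lemma then gives all the openness and continuity statements. No handle decompositions, rearrangement of critical points or ranging systems are needed. For Morse forms, taking a power of a matrix replaces the cones and the faithful flatness argument of [10].

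The following ideas are borrowed.

- The cellularity condition, its realization by a perturbation in a collar, and the passage from the return map to a matrix are Pajitnov's [9–12]. We also follow [10] in approximating a Morse form by a rational one; compare Schütz [14].
- Pushing a dynamical system towards the skeleta of a fine subdivision goes back to Smale, Shub and Sullivan (see [15, 16], and [8] for flows).
- The cubical model of a simplicial complex is classical [2]. Our generic choice of centres imitates Federer and Fleming [5].
- The averaging argument in §3 is Arnold's [1], applied as in [10].

### B. Morse forms and Novikov rings

Let $M$ be a closed connected Riemannian manifold, and let $G=\pi_1M$ act on the universal covering $\widetilde M$ from the right. Let $\omega$ be a Morse form with zero set $S$ and period homomorphism $\xi:G\to\mathbf R$. A Morse map $f:M\to S^1=\mathbf R/\mathbf Z$ corresponds to $\omega=df$.

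As in [9, 10], an *$\omega$-gradient* is a smooth vector field $v$ such that $\omega(v)>0$ outside $S$ and, in suitable coordinates near each zero of index $k$,
$$\omega=d\Big(\sum\alpha_ix_i^2\Big),\qquad v=(-x_1,\dots,-x_k,x_{k+1},\dots,x_n),$$
with $\alpha_i<0$ for $i\le k$ and $\alpha_i>0$ for $i>k$. A *trajectory* of a gradient $v$ always means an integral curve of $-v$. We write $\|\cdot\|$ for the $C^0$ norm.

Let $\mathcal G(\omega)$ be the set of $\omega$-gradients. Let $\mathcal Gt(\omega)$ consist of those for which the descending manifold of each zero $p$ is transverse to the ascending manifold of each zero $q$. A gradient is *good* if this holds whenever $\operatorname{ind}p\le\operatorname{ind}q+1$.

The Novikov ring $\mathbf ZG^-_\xi$ consists of the formal sums $\sum n_gg$ which, for each $c$, have finitely many nonzero terms with $\xi(g)\ge c$. Choose a lift $\tilde p$ of each zero $p$, and orient the descending manifolds. For $v\in\mathcal Gt(\omega)$ and $\operatorname{ind}x=\operatorname{ind}y+1$, the *incidence coefficient* is
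$$\tilde n(\tilde x,\tilde y;v)=\sum n_gg,$$
where $n_g$ is the algebraic number of trajectories from $\tilde x$ to $\tilde yg$.

An element of $\mathbf ZG$, or a matrix over $\mathbf ZG$, is *$\xi$-negative* if $\xi(g)<0$ for every $g$ occurring in it. If a square matrix $\mathcal A$ is $\xi$-negative, then $1-\mathcal A$ has the inverse $\sum_j\mathcal A^j$ over the Novikov ring.

Besides elementary topology, Sard's theorem and the area formula, we use two classical results.

- **Kupka–Smale** (see [13]). For a Morse map $f$, the set $\mathcal Gt(f)$ is dense in $\mathcal G(f)$.
- **Whitehead** (see [6]). A closed smooth manifold is the image of a finite simplicial complex under a homeomorphism which embeds each closed simplex smoothly.

### C. Statement of the results

In all the statements, $x,y$ are arbitrary zeros with $\operatorname{ind}x=\operatorname{ind}y+1$.

*1. Morse maps.* Let $f:M\to S^1$ be a Morse map not homotopic to zero. We normalize it so that $\xi:G\to\mathbf Z$ is onto. This is done by lifting $f$ through a finite covering of $S^1$, which does not change its gradients.

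Let $\Sigma$ be the set of square matrices $1+\mathcal A$ such that the entries of $\mathcal A$ are supported in $\xi^{-1}(-1)$. Let $\mathbf ZG_\Sigma$ be the Cohn localization [3], that is, the universal ring over which these matrices become invertible. Let $\ell:\mathbf ZG_\Sigma\to\mathbf ZG^-_\xi$ be the canonical homomorphism.

**Theorem A.** *There is a subset $\mathcal Gt_1(f)\subset\mathcal Gt(f)$ such that:*

1. *$\mathcal Gt_1(f)$ is $C^0$ open and dense in $\mathcal Gt(f)$.*
2. *$\tilde n(\tilde x,\tilde y;v)\in\operatorname{Im}\ell$ for every $v\in\mathcal Gt_1(f)$.*
3. *Each $v\in\mathcal Gt_1(f)$ has a $\delta>0$ with the following property. If $w\in\mathcal Gt(f)$ equals $v$ near $S$ and $\|w-v\|<\delta$, then $\tilde n(\tilde x,\tilde y;w)=\tilde n(\tilde x,\tilde y;v)$.*

*2. Morse forms.* Put $H=H_1(M;\mathbf Z)/\mathrm{Tors}$, and let $S_\xi\subset\mathbf ZH$ consist of the elements $1+Q$ with $Q$ $\xi$-negative. Denote by $\bar n(x,y;v)$ the image of $\tilde n(\tilde x,\tilde y;v)$ in $\mathbf ZH^-_\xi$. It is the incidence coefficient for the maximal free abelian covering.

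**Theorem B.** *There is a subset $\mathcal Gt_1(\omega)\subset\mathcal Gt(\omega)$ such that:*

1. *$\mathcal Gt_1(\omega)$ is $C^0$ open and dense in $\mathcal Gt(\omega)$.*
2. *$\bar n(x,y;v)\in S_\xi^{-1}\mathbf ZH$ for every $v\in\mathcal Gt_1(\omega)$. Moreover, $\tilde n(\tilde x,\tilde y;v)$ lies in the image of the Cohn localization of $\mathbf ZG$ at the matrices $1+\mathcal A$ with $\mathcal A$ $\xi$-negative.*
3. *Assertion 3 of Theorem A holds with $\omega$ in place of $f$, for $\tilde n$ and hence for $\bar n$.*

The second sentence of assertion 2 is not in [10]. The localization it refers to is the one studied by Farber [4].

*3. Exponential estimates.*

**Theorem C.** *Let $v\in\mathcal Gt_1(\omega)$ and $\tilde n(\tilde x,\tilde y;v)=\sum n_gg$. There are $C,D>0$ such that $\sum_{\xi(g)\ge c}|n_g|\le Ce^{-Dc}$ for all $c\in\mathbf R$.*

**Theorem D.** *There is a $C^0$ dense subset of $\mathcal G(\omega)$ consisting of good gradients with the following property. For some $C,D>0$ and all $c\in\mathbf R$, the total number of trajectories from $\tilde x$ to the points $\tilde yg$ with $\xi(g)\ge c$ is at most $Ce^{-Dc}$.*

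This number is the same in every regular covering on which $\omega$ is exact. So Theorem D contains Theorem E of [10] and, for $\omega=df$, Theorem D of [10].

## §1. Morse maps $M\to S^1$

Let $f:M\to S^1$ be any Morse map. We may assume that $0$ is a regular value, and we put $V=f^{-1}(0)$. Cutting $M$ along $V$ gives a cobordism $W$ and a Morse function $f:W\to[0,1]$. Its boundary consists of two copies $V^+=f^{-1}(1)$ and $V^-=f^{-1}(0)$ of $V$. For $P\subset V$ we write $P^\pm$ for the copies of $P$ in $V^\pm$, and $\widetilde P$ for the full preimage of $P$ in $\widetilde M$.

### A. Broken trajectories

A *broken trajectory* of $v$ from $a\in W$ to $b\in W$ is a finite chain of trajectories in $W$, joined at critical points, which leads from $a$ to $b$. The constant chain is allowed. Equivalently, it is a continuous path $\gamma:[f(b),f(a)]\to W$ with ends $b$ and $a$, such that $f(\gamma(s))=s$ and $\gamma'=v/df(v)$ wherever $\gamma(s)\notin S$.

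We write $P\not\to Q$ if no broken trajectory leads from a point of $P$ to a point of $Q$.

**Lemma 1.1.** *Let $P,Q\subset W$ be compact, and suppose $P\not\to Q$ for $v$. Then $P,Q$ have neighbourhoods $P',Q'$ such that $P'\not\to Q'$ for all $f$-gradients sufficiently $C^0$ close to $v$.*

*Proof.* Otherwise there are gradients $v_i\to v$ with broken trajectories $\gamma_i$ from $a_i$ to $b_i$, where $a_i\to a\in P$ and $b_i\to b\in Q$. Extend the $\gamma_i$ by constants to $[0,1]$.

Outside the balls of radius $r$ about the critical points, their speeds have a common bound $C_r$. Hence
$$\operatorname{dist}(\gamma_i(s),\gamma_i(s'))\le C_r|s-s'|+2r\operatorname{card}S$$
for every $r>0$, so the $\gamma_i$ are equicontinuous. The fields $v_i/df(v_i)$ converge to $v/df(v)$ locally uniformly outside $S$. Therefore a limit of a subsequence is a broken trajectory of $v$ from $a$ to $b$, a contradiction. $\square$

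### B. Cubical filtrations

Triangulate $V$ smoothly, with $N$ vertices. Let $b_1,\dots,b_N$ be the barycentric coordinates, and put $z_i=b_i/\max_jb_j$. This identifies $V$ with
$$\{z\in[0,1]^N:\ \max_i z_i=1,\ \ \{i:z_i\ne0\}\text{ spans a simplex}\},$$
which is a union of closed faces of $[0,1]^N$. The inverse map $z\mapsto z/\sum z_i$ embeds each of these faces smoothly in a simplex.

An identification of $V$ with a union of faces of $[0,1]^N$, in which each face is smoothly embedded in $V$, will be called a *cubulation*. A continuous function or vector field on $V$ which is smooth on each face is Lipschitz. Indeed, it is Lipschitz on each face, and a shortest geodesic can be cut into finitely many arcs, each having both ends in one face.

For an integer $m\ge1$, subdivide the faces into *cubes* of side $1/m$. For $0<\eta<1/2$ put
$$K_k=\{z\in V:\ mz_i\notin\mathbf Z\text{ for at most }k\text{ indices }i\},$$
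$$A_k=A_k(\eta)=\{z\in V:\ \operatorname{dist}(mz_i,\mathbf Z)>\eta\text{ for at most }k\text{ indices }i\}.$$
Thus $K_k$ is the $k$-skeleton, and $K_{-1}=A_{-1}=\emptyset$. The sets $A_k(\eta)$ are compact and decrease to $K_k$ as $\eta\to0$. Also $A_k(\eta/2)\subset\operatorname{Int}A_k(\eta)$.

Consider the pointed $G$-space $\mathcal X_k=\widetilde A_k/\widetilde A_{k-1}$. As usual, dividing by the empty set adds a base point.

**Lemma 1.2.** *The reduced homology group $\widetilde H_k(\mathcal X_k)$ is a free right $\mathbf ZG$-module. A basis is obtained by choosing one oriented lift of each $k$-cube of $V$.*

*Proof.* Let $c:\mathbf R\to\mathbf R$ be the continuous function which equals $j$ on $[j-\eta,j+\eta]$ for every $j\in\mathbf Z$ and is affine in between. The homotopy
$$\rho_t(z)_i=(1-t)z_i+t\,c(mz_i)/m$$
preserves every cube and every $A_j$, and $\rho_1(A_j)\subset K_j$. Lift it to $\widetilde V$, starting from the identity. Then $\rho_1$ induces a homotopy inverse of the inclusion $\widetilde K_k/\widetilde K_{k-1}\to\mathcal X_k$. The first space is a wedge of $k$-spheres, one for each $k$-cube of $\widetilde V$. $\square$

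### C. Cellular gradients

**Definition 1.3.** An $f$-gradient is *cellular* if, for some cubulation and some $m,\eta$, the following conditions hold for all $p,q\in S$ and all $k\ge-1$:

- **(C1)** $p\not\to q$ if $p\ne q$ and $\operatorname{ind}p\le\operatorname{ind}q$.
- **(C2)** $A_k^+\not\to q$ if $\operatorname{ind}q>k$.
- **(C3)** $A_k^+\cup\{p:\operatorname{ind}p\le k+1\}\not\to(V\setminus\operatorname{Int}A_k)^-$.

These are finitely many conditions on compact sets. Let $v$ be cellular. By Lemma 1.1 there are $\delta>0$ and disjoint compact neighbourhoods $U_p\subset\operatorname{Int}W$ of the critical points such that

> $(*)$ Conditions (C1)–(C3), with every critical point $p$ replaced by $U_p$, hold for every $f$-gradient $w$ with $\|w-v\|<\delta$.

In particular, **the cellular gradients form a $C^0$ open set**. Note that the $U_p$ may be shrunk without changing $\delta$.

**Lemma 1.4.** *Let $w$ be as in $(*)$, and consider a trajectory of $w$ in $M$.*

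1. *If it meets $A_k$ and later $U_q$, then $\operatorname{ind}q\le k$.*
2. *If it meets $U_p$ and later $U_q$, then either $\operatorname{ind}q<\operatorname{ind}p$, or $p=q$ and it has not crossed $V$ in between.*

*Proof.* By (C3), after meeting $A_k$ the trajectory crosses $V$ only in $A_k$. Now (C2) gives assertion 1. In assertion 2, if there is no crossing, apply (C1). Otherwise the first crossing lies in $A_{\operatorname{ind}p-1}$ by (C3), and assertion 1 applies. $\square$

### D. Density

**Proposition 1.5.** *The cellular gradients are $C^0$ dense in $\mathcal G(f)$.*

*Proof.* By the Kupka–Smale theorem it suffices to approximate a gradient $v\in\mathcal Gt(f)$. Transversality implies (C1) for $v$.

*Step 1. The cubulation.* The points of $V^+$ whose trajectories in $W$ converge to critical points of index $>k$ form a finite union of submanifolds of codimension $>k$. Choose a cubulation such that $K_k$ misses this union for all $k$ and all $m$.

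To obtain one, start from any cubulation. Take a finite-dimensional family of diffeomorphisms $\psi_t$ of $V$ such that each map $t\mapsto\psi_t(z)$ is a submersion; compositions of short flows of vector fields spanning $TV$ will do. There are only countably many cubes to consider. By Sard's theorem, almost every $\psi_t$ moves the cubulation to the required position.

In view of (C1), we now have $K_k^+\not\to q$ whenever $\operatorname{ind}q>k$.

Fix also a thin collar $V\times[0,l]\subset W$ of $V^-=V\times\{l\}$ in which $-v=\partial_t$. Fix a smooth function $\chi(t)$ with support in $(0,l)$ and integral $1$. The constants $C_1,C_2$ below depend only on the choices made so far. Now let $m$ be large.

*Step 2. The centres.* Let $Z_k\subset V$ be the set of endpoints in $V^-$ of the broken trajectories starting in $K_k^+\cup\{p:\operatorname{ind}p\le k+1\}$. The last arc of such a trajectory starts in the same set, by (C1) and Step 1. Hence $Z_{-1}=\emptyset$, and $Z_k$ is a finite union of smooth images of manifolds of dimension $\le k$.

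For any set $I$ of $k+1$ indices, the Lipschitz map $z\mapsto(mz_i)_{i\in I}$ therefore sends $Z_k$ to a null set in $\mathbf R^I$. So we can choose $\theta\in[\frac13,\frac23]^N$ such that, for every $k$, the set $Z_k$ misses
$$L_k=\{z\in V:\ mz_i\in\theta_i+\mathbf Z\text{ for more than }k\text{ indices }i\}.$$
As $\eta\to0$, the compact sets
$$B_k=\{z\in V:\ \operatorname{dist}(mz_i,\theta_i+\mathbf Z)\le\eta\text{ for more than }k\text{ indices }i\}$$
decrease to $L_k$. By Lemma 1.1 we can fix $\eta<1/6$ such that $v$ satisfies (C2) and
$$A_k^+\cup\{p:\operatorname{ind}p\le k+1\}\not\to B_k^-\qquad\text{for all }k.\tag{1.1}$$

*Step 3. The perturbation.* Choose smooth $1$-periodic functions $\varphi_i:\mathbf R\to[-1,1]$ with
$$\varphi_i(0)=0,\qquad \varphi_i=-1\text{ on }[\tfrac\eta2,\ \theta_i-\eta],\qquad \varphi_i=1\text{ on }[\theta_i+\eta,\ 1-\tfrac\eta2].$$
A solution of $\dot s=\varphi_i(s)$ which starts at distance $\ge\eta$ from $\theta_i+\mathbf Z$ is within $\eta/2$ of $\mathbf Z$ at time $1$. Put
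$$\zeta(z)=\frac1m\big(\varphi_1(mz_1),\dots,\varphi_N(mz_N)\big).\tag{1.2}$$
This field is tangent to every face of $[0,1]^N$, so it defines a Lipschitz vector field on $V$. Whatever $\theta$ and $\eta$ are, $\|\zeta\|\le C_1/m$.

For $z\notin B_k$, all but at most $k$ of the numbers $mz_i$ are at distance $>\eta$ from $\theta_i+\mathbf Z$. Hence the time-one map of $\zeta$ sends $V\setminus B_k$ into the compact set $A_k(\eta/2)\subset\operatorname{Int}A_k$.

Approximate $\zeta$ uniformly by a smooth field $\zeta'$ with $\|\zeta'\|\le2C_1/m$. Since $\zeta$ is Lipschitz, Gronwall's inequality shows that the two time-one maps can be made arbitrarily close. So we may assume that the time-one map $h$ of $\zeta'$ satisfies
$$h(V\setminus B_k)\subset\operatorname{Int}A_k\qquad\text{for all }k.\tag{1.3}$$

Define $w$ by $-w=\partial_t+\chi(t)\zeta'$ in the collar and $w=v$ elsewhere. Then $\|w-v\|\le C_2/m$. Thus for large $m$ the field $w$ is an $f$-gradient, as close to $v$ as we wish.

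Broken trajectories which end at critical points do not enter the collar, so $w$ satisfies (C1) and (C2). The broken trajectories of $w$ from $V^+\cup S$ to $V^-$ agree with those of $v$ until they enter the collar, and an endpoint $z$ is replaced by $h(z)$. So (1.1) and (1.3) give (C3). $\square$

### E. A formula for the incidence coefficients

Let $v$ be cellular, with $U_p$ and $\delta$ as in $(*)$. For each critical point $p$ take a standard coordinate ball inside $U_p$, and write $u=(x_1,\dots,x_{\operatorname{ind}p})$. For small $\varepsilon,r>0$ this ball contains the following two compact sets:

- the descending sphere $\Gamma_p$ of $p$ in the level $f(p)-\varepsilon$;
- the tube $T_p=\{f=f(p)+\varepsilon,\ |u|\le r\}$ around the ascending sphere.

We take $2\varepsilon$ smaller than all gaps between distinct critical values. The trajectories leaving $p$ are parametrized by $\Gamma_p$. Those converging to $p$ are parametrized by $T_p\cap\{u=0\}$.

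**Proposition 1.6.** *Let $v\in\mathcal Gt(f)$ be cellular, and let $\operatorname{ind}x=k+1$, $\operatorname{ind}y=k$. Choose oriented lifts $e_1,\dots,e_s$ of the $k$-cubes of $V$. There are $n_0\in\mathbf ZG$, a row $Y$, a column $X$ and an $s\times s$ matrix $\mathcal A$ over $\mathbf ZG$ such that:*

1. *We have*
$$\tilde n(\tilde x,\tilde y;v)=n_0+\sum_{j\ge0}Y\mathcal A^jX.\tag{1.4}$$
2. *If $g$ occurs in the entry $(\mathcal A^j)_{ii'}$, then some trajectory starting on $e_{i'}$ makes its $j$-th return to $\widetilde V$ in a closed cube which meets $e_ig$.*
3. *If $w\in\mathcal Gt(f)$ equals $v$ near $S$ and $\|w-v\|<\delta$, then $\tilde n(\tilde x,\tilde y;w)=\tilde n(\tilde x,\tilde y;v)$.*

*Proof.* **Four pointed maps.** Cut $\widetilde M$ along $\widetilde V$ to obtain a $G$-covering $\widetilde W$ of $W$. Let $\Gamma$ be the lift of $\Gamma_x$ at $\tilde x$, oriented as the boundary of the descending disc. Let $\Gamma_+$ be $\Gamma$ with a base point added.

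Let $E\subset\widetilde W$ be the preimage of the level $f(y)+\varepsilon$. It contains a lift of $T_y$ at each point $\tilde yg$. Let $D^k=\{|u|\le r\}$, oriented like the descending manifold of $y$. Applying $u$ on each lifted tube, and collapsing the rest of $E$, gives an equivariant map
$$E\to\mathcal Y=\bigvee_{g\in G}D^k/\partial D^k,\qquad\text{where}\quad\widetilde H_k(\mathcal Y)=\mathbf ZG.$$

We define pointed maps
$$\sigma:\Gamma_+\to\mathcal X_k,\qquad R:\mathcal X_k\to\mathcal X_k,\qquad \nu:\Gamma_+\to\mathcal Y,\qquad \lambda:\mathcal X_k\to\mathcal Y$$
by a single rule. Start at a point $z$ of $\Gamma$ or of $\widetilde A_k^+$. Follow its trajectory in $\widetilde W$ to the target level, which is $\widetilde V^-$ for $\sigma,R$ and $E$ for $\nu,\lambda$. Then pass to $\mathcal X_k$ or to $\mathcal Y$. If the trajectory never reaches the target level, send $z$ to the base point.

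By (C3), the arrival points in $\widetilde V^-$ lie in $\widetilde A_k$. By $(*)$, the set $\widetilde A_{k-1}$ goes to the base point. So the maps are well defined, and $R,\lambda$ are equivariant.

They are also continuous. If the trajectory of $z$ reaches the target level, it does so transversally, and continuity at $z$ follows. Suppose that it does not, and project everything to $W$. Any broken trajectory from $z$ to the target level must then pass through a critical point $p$ above that level. By (C1) or (C2), $\operatorname{ind}p\le k$. There are two cases.

- The target is $V^-$. Then (C3) gives $z\not\to(V\setminus\operatorname{Int}A_{k-1})^-$.
- The target is the level $f(y)+\varepsilon$. Then $p\ne y$, and $(*)$ gives $z\not\to T_y$.

By Lemma 1.1 the same relation holds for a neighbourhood of $z$. That whole neighbourhood is therefore sent to the base point.

**The count.** Using the basis $e_1,\dots,e_s$ of Lemma 1.2, put
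$$n_0=\nu_*[\Gamma],\qquad X=\sigma_*[\Gamma],\qquad \mathcal A=R_*,\qquad Y=\lambda_*.$$
The coefficient of $g$ in $Y\mathcal A^jX$ is the degree of $\lambda R^j\sigma$ onto the $g$-th sphere of $\mathcal Y$. We compute it at the point $u=0$ of that sphere.

A preimage of this point lies on a trajectory from $\tilde x$ to $\tilde yg$ which crosses $\widetilde V$ exactly $j+1$ times. Conversely, every such trajectory avoids the closed set $\widetilde A_{k-1}$, by Lemma 1.4(1). So it gives a preimage, near which $\lambda R^j\sigma$ is just transport along the flow followed by $u$.

By transversality this map is a local diffeomorphism. Its local degree is, by definition, the sign of the trajectory. (A different sign convention only changes the signs of $n_0$ and $Y$.) Thus $Y\mathcal A^jX$ counts the trajectories with $j+1$ crossings. In the same way, $n_0$ counts those with none. The number of crossings is determined by $g$, so the sum in (1.4) makes sense, and assertion 1 is proved.

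The coefficient of $g$ in $(\mathcal A^j)_{ii'}$ is the degree of $\rho_1R^j$ from the sphere of $e_{i'}$ to the sphere of $e_ig$. If it is nonzero, then $\rho_1$ takes the $j$-th return of some point of $e_{i'}$ into $e_ig$. Since $\rho_1$ preserves cubes, assertion 2 follows.

**Stability.** Shrink the $U_p$ so that $w=v$ on them, and choose the spheres and tubes accordingly. The fields $w_t=(1-t)v+tw$, $0\le t\le1$, are $f$-gradients to which $(*)$ applies. So the four maps are defined for each $w_t$; their definition did not use the transversality assumption.

Lemma 1.1 allows the gradient to vary, so the argument above proves joint continuity in $(z,t)$. The maps for $v$ and for $w$ are therefore homotopic, and they give the same $n_0,X,\mathcal A,Y$. Assertion 3 now follows from (1.4). $\square$

### F. Proof of Theorem A

Let $\mathcal Gt_1(f)$ be the set of cellular gradients in $\mathcal Gt(f)$. The cellular gradients are open and dense in $\mathcal G(f)$, and $\mathcal Gt(f)$ is dense in $\mathcal G(f)$. This gives assertion 1. Assertion 3 is Proposition 1.6(3).

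Let $F:\widetilde M\to\mathbf R$ be a lift of $f$. Since $\xi$ is onto, we can choose all the $e_i$ in $F^{-1}(0)$. First returns from this level lie in $F^{-1}(-1)$. By Proposition 1.6(2), the entries of $\mathcal A$ are supported in $\xi^{-1}(-1)$. Hence $1-\mathcal A\in\Sigma$, and (1.4) reads
$$\tilde n(\tilde x,\tilde y;v)=\ell\big(n_0+Y(1-\mathcal A)^{-1}X\big).\qquad\square$$

## §2. Morse forms

### A. Approximation by Morse maps

Call a Morse map $f:M\to S^1$ *adapted* to $\omega$ if its critical set is $S$ and $df$ is a positive constant multiple of $\omega$ near $S$.

**Lemma 2.1.**

1. *Every $\omega$-gradient is an $f$-gradient for some adapted $f$.*
2. *Let $v$ be a gradient of both $\omega$ and an adapted $f$. A vector field sufficiently $C^0$ close to $v$ is an $\omega$-gradient if and only if it is an $f$-gradient. Moreover, $\omega(v)\ge\kappa\,df(v)$ for some constant $\kappa>0$.*

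*Proof.* Choose closed forms $\beta_i$ representing a basis of $H^1(M;\mathbf R)$. Subtracting differentials of cut-off local primitives, we make them vanish near $S$. If $v$ is an $\omega$-gradient and the $t_i$ are small, the form $\omega+\sum t_i\beta_i$ is positive on $v$ outside $S$. Choose the $t_i$ so that its class is rational. A positive integer multiple of this form is then the differential of an adapted map.

For assertion 2, the two forms are proportional on an open neighbourhood of $S$. On its compact complement, both $\omega(v)$ and $df(v)$ lie between positive constants. $\square$

Let $F:\widetilde M\to\mathbf R$ be a primitive of $\omega$, so that $F(zg)=F(z)+\xi(g)$. By the last inequality of the lemma, each complete passage of a trajectory through $W$ lowers $F$ by at least $\kappa$.

### B. Proof of Theorem B

Let $\mathcal Gt_1(\omega)$ consist of those $v\in\mathcal Gt(\omega)$ which are cellular $f$-gradients for some adapted $f$. By Lemma 2.1, assertions 1 and 3 follow from §1.

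Apply Proposition 1.6 to such a $v$. The function $F$ is bounded on the finitely many cubes $e_i$, and its oscillation on the cubes of $\widetilde V$ is uniformly bounded. So Proposition 1.6(2) gives a constant $C_0$ such that
$$\xi(g)\le C_0-\kappa j\qquad\text{for every }g\text{ occurring in }\mathcal A^j.\tag{2.1}$$
Thus (1.4) converges in $\mathbf ZG_\xi^-$, and some power $\mathcal A^d$ is $\xi$-negative. We obtain
$$\tilde n(\tilde x,\tilde y;v)=n_0+Y(1+\mathcal A+\dots+\mathcal A^{d-1})(1-\mathcal A^d)^{-1}X.$$
This element lies in the image of the Cohn localization. After projection to $\mathbf ZH$, the determinant of $1-\mathcal A^d$ belongs to $S_\xi$. Cramer's rule gives $\bar n(x,y;v)\in S_\xi^{-1}\mathbf ZH$. $\square$

### C. Proof of Theorem C

For a matrix over $\mathbf ZG$, let $|\cdot|_1$ be the sum of the absolute values of all its integer coefficients. This norm is submultiplicative.

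By (2.1) there is a constant $C_0'$ such that $n_0$ is supported in $\{\xi\le C_0'\}$ and $Y\mathcal A^jX$ in $\{\xi\le C_0'-\kappa j\}$. Hence $\sum_{\xi(g)\ge c}|n_g|$ vanishes for $c>C_0'$. For $c\le C_0'$ it is at most
$$|n_0|_1+|Y|_1\,|X|_1\sum_{0\le j\le(C_0'-c)/\kappa}|\mathcal A|_1^{\,j}\ \le\ Ce^{-Dc}$$
for suitable $C,D>0$. $\square$

## §3. The total number of trajectories

By Lemma 2.1 and Proposition 1.5, to prove Theorem D it suffices to approximate an $\omega$-gradient $v$ which is a cellular $f$-gradient for an adapted $f$. We keep the notation $U_p,\delta,\varepsilon,\Gamma_p,T_p$ of §1. Put
$$O=\bigcup_{p\in S}\{z\in\operatorname{Int}U_p:\ |f(z)-f(p)|<\varepsilon\}.$$
This is an open neighbourhood of $S$.

### A. Moving the ascending spheres

Below each tube $T_p=T_p\times\{0\}$ take a short flow box $T_p\times[0,l]$, lying in $\operatorname{Int}U_p$ and above the level $f(p)$. In this box $-v=\partial_t$. Write $T_p$ as the product of the ascending sphere and the disc $\{|u|\le r\}$.

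Given small vectors $a_p\in\mathbf R^{\operatorname{ind}p}$, define $v_a$ by
$$-v_a=\partial_t-\chi(t)\,\mu(u)\,a_p\cdot\partial_u$$
in the boxes, and by $v_a=v$ elsewhere. Here $\chi$ has support in $(0,l)$ and integral $1$, while $\mu$ has support in $\{|u|<r\}$ and equals $1$ near $0$.

The field $v_a$ equals $v$ outside $O$ and tends to $v$ as $a\to0$. For small $a$ it is a gradient of both $f$ and $\omega$, and $\|v_a-v\|<\delta$. Its descending spheres are still the $\Gamma_p$. Its ascending spheres are the sets $T_p\cap\{u=a_p\}$.

**Lemma 3.1.** *Let $\operatorname{ind}x=\operatorname{ind}y+1$. For small $a$, every trajectory segment of $v_a$ in $M$ from $\Gamma_x$ to $T_y$ avoids $O$. In particular, these segments do not depend on $a$.*

*Proof.* No index lies strictly between those of $y$ and $x$. By Lemma 1.4(2), the segment can therefore meet $\bigcup U_p$ in only two ways. It can meet $U_x$ before any crossing of $V$, and there $f\le f(x)-\varepsilon$. It can meet $U_y$ after all its crossings, and there $f\ge f(y)+\varepsilon$. $\square$

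### B. Proof of Theorem D

Let $\operatorname{ind}x=k+1$ and $\operatorname{ind}y=k$. Let $\Omega_j\subset\Gamma_x$ be the open set of points whose trajectories reach $T_y\cap\{|u|<r\}$ after exactly $j$ crossings of $V$. Let $u_j:\Omega_j\to D^k$ give the value of $u$ at the arrival point.

By Lemma 3.1, the smooth map $u_j$ does not depend on $a$. The trajectories of $v_a$ from $x$ to $y$ with $j$ crossings correspond to the points of $u_j^{-1}(a_y)$. They are all transverse exactly when $a_y$ is a regular value of $u_j$.

Outside $O$ the function $df(v)$ has a positive lower bound. So the segments defining $u_j$ take time at most $\mathrm{const}\cdot(j+1)$. The derivative of the time-$t$ flow on $M$ has norm at most $e^{\mathrm{const}\cdot t}$. The differential $du_j$ is this derivative, followed by the projection along $v$ to the tangent space of $T_y$, followed by $du$. The last two maps are uniformly bounded. Hence $|\operatorname{Jac}u_j|\le\Lambda^{j+1}$ for some $\Lambda>1$.

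The area formula now gives
$$\int_{D^k}\sum_{j\ge0}\frac{\operatorname{card}u_j^{-1}(b)}{(2\Lambda)^{j+1}}\,db\ \le\ \operatorname{vol}(\Gamma_x)\sum_{j\ge0}2^{-j-1}<\infty .$$
So the integrand is finite almost everywhere. Together with Sard's theorem, this shows that almost every $a_y$ is a regular value of all the $u_j$ and satisfies
$$\operatorname{card}u_j^{-1}(a_y)\le\mathrm{const}\cdot(2\Lambda)^j\qquad\text{for all }j.\tag{3.1}$$
For $k=0$ both claims are trivial, since $\Gamma_x$ has two points.

Choose an arbitrarily small $a$ with these properties for all the finitely many pairs $x,y$. By Lemma 1.4(2), no nonconstant trajectory of $v_a$ leads from $p$ to $q$ when $\operatorname{ind}p\le\operatorname{ind}q$. Thus $v_a$ is good.

Finally, apply Lemma 2.1(2) to $v_a$. A trajectory from $\tilde x$ to $\tilde yg$ with $j$ crossings has $\xi(g)\le C_0-\kappa j$, for constants $C_0$ and $\kappa>0$. Summing (3.1) over $0\le j\le(C_0-c)/\kappa$ gives the bound $Ce^{-Dc}$. $\square$
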